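\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defin}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Coin Weighing with Faulty Answers:\\ Explicit Codes of Optimal Order of Length\\ and Optimal Error Tolerance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of identifying at most $k$ counterfeit coins among $n$ by non-adaptive weighings on a spring scale, when an adversary may falsify a constant fraction of the answers. Equivalently, we study binary signature codes for the adder channel with adversarial errors. The polynomial-time schemes known for this problem need on the order of $k\log n$ weighings when $k\le n^{1-\Omega(1)}$, which exceeds the counting bound by a factor of $\log k$. We remove this factor. For every $\tau<1/4$ and all $2\le k\le n$, we construct in deterministic polynomial time a scheme with $O_\tau(k\log n/\log k)$ weighings that corrects any $\tau$ fraction of wrong answers in polynomial time. The counterfeit coins may have arbitrary integer weights, and answers may also be missing. The number of weighings is optimal up to a constant factor for all $k$ and $n$, and the threshold $1/4$ cannot be raised. The main tool is a binary encoding of sparse vectors over a large prime field, with constant expansion, from which sums can be recovered after a constant fraction of errors.
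\end{abstract}

\section{Introduction}

Coin weighing with a spring scale is the problem of finding a few exceptional objects in a large collection from the total weights of chosen subsets. It appears in combinatorial search as quantitative group testing, in multi-user communication as signature coding for the adder channel~\cite{DR81}, and in learning theory as the reconstruction of a sparse linear function from its values on the Boolean cube~\cite{B09}. Its characteristic feature is that one answer can take many values. With $k$ counterfeit coins, an answer can carry on the order of $\log k$ bits, and a good scheme has to use them.

The literature distinguishes two settings according to what is known about $k$. If $k$ is unrestricted and all counterfeit coins are alike, then $\Theta(n/\log n)$ weighings are necessary and sufficient for $n$ coins~\cite{ER63}, and explicit schemes were found by Lindstr\"om~\cite{L65} and by Cantor and Mills~\cite{CM66}. If at most $k$ coins are counterfeit, the probabilistic method gives schemes with $O(k\log n/\log k)$ weighings~\cite{DR81,GK00}, even when the weights are arbitrary~\cite{BM11}. That argument supplies neither a deterministic polynomial-time construction nor an efficient decoder. The explicit schemes, which come from Bose--Chowla sets~\cite{BC62,L75} or from BCH codes, use on the order of $k\log n$ weighings; see the discussions in~\cite{Gu18,V21}.

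A second distinction is between adaptive and non-adaptive schemes. Bshouty~\cite{B09} attained the counting bound, up to a constant factor, by an adaptive polynomial-time algorithm. In a non-adaptive scheme all subsets are fixed in advance, as they must be in a signature code. Efficient non-adaptive schemes of optimal order are known for $k=n^\theta$ if the design is random and a small probability of failure is allowed~\cite{HM22}. Here we require a fixed non-adaptive design that works for every input.

Several models of faulty answers have been considered; see~\cite{LSLM26} for random noise. We use the adversarial model, in which some answers are replaced by arbitrary values or withheld. Bshouty and Mazzawi~\cite{BM11n} gave polynomial-time algorithms of optimal order that tolerate a sublinear number of such faults. These are a non-adaptive algorithm for unrestricted $k$ with $n^c$ faults and an adaptive algorithm for known $k$ with $k^c$ faults, where $c<1$. Bshouty~\cite{B12} showed that $1/4$ is the limiting fraction of wrong answers. For unrestricted $k$, he gave a polynomial-time scheme with $O(n/\log\log n)$ weighings that tolerates a constant fraction. Erdo\u{g}an, Maringer and Polyanskii~\cite{EMP22} extended these results to larger alphabets, and Gritsenko et al.~\cite{GKLM17} studied noisy signature codes for a fixed number of active users.

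This leaves the following question. Can a polynomial-time non-adaptive scheme find $k$ counterfeit coins with $O(k\log n/\log k)$ weighings while a constant fraction of the answers is wrong? We show that it can, for every fraction below $1/4$.

\subsection{Challenges in Correcting Wrong Answers, and Robust Representations}

The natural approach is to take a good noiseless scheme and encode its answers with a linear error-correcting code. This multiplies the weighing matrix by a generator matrix, and the product is no longer binary. One may reduce the product modulo $2$. Applied to a BCH matrix, this gives a scheme with $O(k\log n)$ weighings that corrects a constant fraction of errors. However, a decoder that uses only the parities of the answers needs $\log\binom nk$ of them, so it cannot save the factor $\log k$. One may instead work modulo a large prime $p$ and split each entry into bits, but that costs a factor $\log p$.

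We work modulo a prime $p=k^{\Theta(1)}$ and show that \emph{sparse} vectors over $\F_p$ can be made binary and protected against errors at only a constant cost in length. We call such an encoding a robust binary representation. A coefficient in $\F_p$ is represented by a number of lines through a point of $\F_p^6$. Faulty answers then appear as a low-rank perturbation of a diagonal matrix, which can be approximately removed. Two further layers turn this approximate recovery into exact recovery. We then show that the columns of a suitable algebraic parity-check matrix are linear images of sparse vectors, with only a constant loss in dimension and in a way that survives the loss of whole blocks.

Several of the ingredients are borrowed. Redistributing symbols along an expander is due to Alon et al.~\cite{ABNNR92,AEL95}, and error-reduction codes are due to Spielman~\cite{S96}. Our last step follows Guruswami and Indyk~\cite{GI05} and uses Forney's confidence weights~\cite{F66}. The sparse form of a Vandermonde vector comes from the polynomial evaluation method of Bhargava, Ghosh, Kumar and Mohapatra~\cite{BGKM22}. Passing from a place of high degree to rational places is the idea of Chudnovsky and Chudnovsky~\cite{CC88}, and reducing a power modulo a place is as in Parvaresh--Vardy codes~\cite{PV05}. Decoding through a bilinear form on test functions belongs to the theory of error-locating pairs~\cite{P92}; see also~\cite{SSV17,KP18} for Reed--Muller codes.

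Section~\ref{sec:model} gives the model and the main theorem. Section~\ref{sec:rep} defines robust binary representations. Section~\ref{sec:con} contains the four constructions, their decoders, and a comparison with earlier schemes. Section~\ref{sec:limits} gives the matching limits on length and error tolerance, and Section~\ref{sec:end} lists what remains open.

\section{Coin Weighing with Faulty Answers: The Model}\label{sec:model}

Vectors and matrices are written in bold face. The number of nonzero coordinates of $\mathbf{x}$ is $\wt(\mathbf{x})$, and $\mathbf{x}$ is \emph{$k$-sparse} if $\wt(\mathbf{x})\le k$. Two vectors are \emph{within distance $e$} if they differ in at most $e$ coordinates. Logarithms are to base $2$ unless a base is shown. The letter $p$ denotes a prime larger than a suitable absolute constant. Implied constants are absolute unless a subscript says otherwise. Table~\ref{tab:sym} lists the main symbols.

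\begin{table}[t]\centering
\caption{Main symbols}\label{tab:sym}
\begin{tabular}{|c|l|}\hline
$n$ & Number of coins\\\hline
$k$ & Upper bound on the number of counterfeit coins\\\hline
$m$ & Number of weighings\\\hline
$\mathbf{M}\in\{0,1\}^{m\times n}$ & Weighing matrix (code)\\\hline
$\mathbf{z}\in\Z^n$ & Deviations of the coins from the genuine weight\\\hline
$\mathbf{y}$ & Received answers\\\hline
$e,\ s$ & Numbers of wrong and of missing answers\\\hline
$p$ & Characteristic of the fields used in the construction\\\hline
\end{tabular}
\end{table}

Each row of $\mathbf{M}$ specifies the coins placed on the scale. After the known genuine weight is subtracted, the correct answers form the vector $\mathbf{M}\mathbf{z}$, where $\mathbf{z}$ is $k$-sparse. The received word $\mathbf{y}$ is obtained by replacing $e$ coordinates of $\mathbf{M}\mathbf{z}$ with arbitrary integers and marking $s$ other coordinates as missing. The classical problem, and signature coding for the adder channel, correspond to $\mathbf{z}\in\{0,1\}^n$.

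\begin{theorem}[\textbf{Main result}]\label{thm:main}
Fix $0<\varepsilon<1/2$. For all $2\le k\le n$, one can construct, deterministically and in time polynomial in $n$, a matrix $\mathbf{M}\in\{0,1\}^{m\times n}$ with
\[
m=O_\varepsilon\!\left(\frac{k\log n}{\log k}\right)
\]
that has the following two properties.
\begin{enumerate}
\item A deterministic decoder recovers every $k$-sparse $\mathbf{z}\in\Z^n$ from $\mathbf{y}$ whenever $2e+s\le(1/2-\varepsilon)m$. Its running time is polynomial in $n$ and the bit length of $\mathbf{y}$.
\item For distinct $k$-sparse $\mathbf{z},\mathbf{z}'\in\mathbb{R}^n$, the vectors $\mathbf{M}\mathbf{z}$ and $\mathbf{M}\mathbf{z}'$ differ in more than $(1/2-\varepsilon)m$ coordinates.
\end{enumerate}
\end{theorem}

Besides basic facts on function fields, which are stated where they are needed, we use the following known results.
\begin{itemize}
\item[(F1)] For $\kappa\le l\le q$, a Reed--Solomon code over $\F_q$ of length $l$ and dimension $\kappa$ has distance $l-\kappa+1$. It has a systematic encoder, and any number of errors below half the distance can be corrected in polynomial time.
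\item[(F2)] There is a constant $c_1>0$ such that, for every $j$, one can construct in polynomial time a binary linear code of dimension $j$ and length $O(j)$, with a polynomial-time decoder that corrects $c_1j$ errors~\cite{J72,S96}.
\item[(F3)] For every $\eta>0$ there is an $L$ such that, for every perfect square $m_1$, one can construct in polynomial time an $L$-regular multigraph on $m_1$ vertices whose normalized adjacency matrix $\mathbf{A}$ satisfies $\|\mathbf{A}\mathbf{f}\|_2\le\eta\|\mathbf{f}\|_2$ for all $\mathbf{f}$ of mean zero. A power of the Margulis--Gabber--Galil graph has this property~\cite[Theorem 8.2]{HLW06}.
\end{itemize}
If a decoder is run on an input that violates its hypothesis, we stop it at its time bound and let it return an arbitrary vector of the right format.

\section{Robust Binary Representations}\label{sec:rep}

The following definition describes a binary encoding that is compatible with addition.

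\begin{defin}[\textbf{Robust binary representation}]
Let $\mathcal{V}$ be a subset of a finite vector space $V$ over $\F_p$. An \emph{$(m,e)$-representation} of $\mathcal{V}$ consists of a map $\mathbf{b}:\mathcal{V}\to\{0,1\}^m$ and a decoder with the following property. For all integers $(z_{\mathbf{h}})_{\mathbf{h}\in\mathcal{V}}$ and every $\mathbf{y}\in\Z^m$ within distance $e$ of $\sum z_{\mathbf{h}}\mathbf{b}(\mathbf{h})$, the decoder maps $\mathbf{y}$ to $\sum z_{\mathbf{h}}\mathbf{h}\in V$. The representation is \emph{efficient} if both maps can be computed in time polynomial in $p$ and the bit length of the input.
\end{defin}

The number of summands is not restricted. In particular, the sum of sparse vectors that the decoder returns need not be sparse.

\begin{remark}\label{rem:closure}
Representations are preserved by two operations. First, stacking $(m_i,e)$-representations of sets $\mathcal{V}_i$ gives a $(\sum m_i,e)$-representation of their Cartesian product. Second, suppose that $\mathcal{V}'\subseteq\Lambda(\mathcal{V})$ for a linear map $\Lambda$. Then an $(m,e)$-representation of $\mathcal{V}$ gives one of $\mathcal{V}'$: encode a fixed preimage of each element, and apply $\Lambda$ after decoding.
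\end{remark}

The next lemma allows us to decode modulo a prime. We use it with the primes $2$ and $p$.

\begin{lemma}\label{lem:lift}
Let $\mathbf{G}\in\{0,1\}^{m\times n}$ and let $\pi$ be a prime. Suppose that an algorithm returns $\mathbf{z}\bmod\pi$ whenever $\mathbf{z}\in\Z^n$ is $k$-sparse and its input $\mathbf{y}\in\Z^m$ is within distance $e$ of $\mathbf{G}\mathbf{z}$. Then, under the same hypothesis, $\mathbf{z}$ itself can be computed with polynomially many calls to the algorithm.
\end{lemma}
\begin{IEEEproof}
Let $\mathcal{E}$ be the set of erroneous rows. We claim that the rows outside $\mathcal{E}$, restricted to the columns in $\supp\mathbf{z}$, have full column rank over $\mathbb{Q}$. Otherwise there is an integer vector $\mathbf{z}'$ with coprime entries, supported in $\supp\mathbf{z}$, such that $\mathbf{G}\mathbf{z}'$ vanishes outside $\mathcal{E}$. On input $\mathbf{0}$ the algorithm would have to return both $\mathbf{0}$ and $\mathbf{z}'\bmod\pi\ne\mathbf{0}$. This proves the claim, and Cramer's rule gives $\|\mathbf{z}\|_\infty\le k!\,\|\mathbf{y}\|_\infty$.

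Compute $\mathbf{r}=\mathbf{z}\bmod\pi\in\{0,\dots,\pi-1\}^n$. The vector $(\mathbf{z}-\mathbf{r})/\pi$ is supported in $\supp\mathbf{z}$, and its image under $\mathbf{G}$ agrees with $\lfloor(\mathbf{y}-\mathbf{G}\mathbf{r})/\pi\rfloor$ outside $\mathcal{E}$. We may therefore repeat the procedure. After $J$ rounds we know $\mathbf{z}$ modulo $\pi^J$, which determines $\mathbf{z}$ once $\pi^J>2\,k!\,\|\mathbf{y}\|_\infty$.
\end{IEEEproof}

\section{Code Construction for the Noisy Adder Channel}\label{sec:con}

The code is built in four stages. Subsection~\ref{sub:sparse} represents sparse vectors, and Subsection~\ref{sub:vand} uses this to represent Vandermonde vectors. Subsection~\ref{sub:outer} assembles these into a code that corrects a small constant fraction of errors. Subsection~\ref{sub:amp} raises the fraction to the optimum.

\subsection{Construction of representations of sparse vectors}\label{sub:sparse}

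We begin with a binary encoding that does not correct errors, but lets each error damage at most two coordinates of the sum.

\begin{lemma}\label{lem:lines}
Let $\nu=\lfloor p/12\rfloor$ and $\mathcal{Z}=\{0,\dots,\nu-1\}^6\subset\F_p^6$. To each $p^3$-sparse $\mathbf{h}\in\F_p^{\mathcal{Z}}$ one can assign a set $\mathcal{A}(\mathbf{h})\subseteq\F_p^6$ with the following property. From any integer vector $\mathbf{y}$ within distance $e$ of $\sum z_{\mathbf{h}}\mathbf{1}_{\mathcal{A}(\mathbf{h})}$, one can compute a vector within distance $2e$ of $\mathbf{u}=\sum z_{\mathbf{h}}\mathbf{h}$. Both computations take polynomial time.
\end{lemma}
\begin{IEEEproof}
\textbf{Encoding.} A \emph{punctured line at $\beta$} is a line of $\F_p^6$ through $\beta$, with $\beta$ removed. For each $\beta\in\mathcal{Z}$, let $w_\beta\in\{0,\dots,p-1\}$ be congruent to $-\mathbf{h}(\beta)$. Choose $w_\beta$ punctured lines at $\beta$, so that all chosen punctured lines are pairwise disjoint. This can be done greedily. At any stage fewer than $p^5$ points are covered. There are $(p^6-1)/(p-1)>p^5$ punctured lines at $\beta$, and each covered point lies on at most one of them. Let $\mathcal{A}(\mathbf{h})$ be the union of the chosen punctured lines.

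Since $\sum_{t\in\F_p}t^j=0$ for $0\le j\le p-2$, a polynomial $f$ of total degree at most $p-2$ sums to zero on every line. It therefore sums to $-f(\beta)$ on a punctured line at $\beta$, and
\begin{equation}\label{eq:lines}
\sum_{x\in\mathcal{A}(\mathbf{h})}f(x)=\sum_{\beta\in\mathcal{Z}}\mathbf{h}(\beta)f(\beta).
\end{equation}

\textbf{Decoding.} For $\beta\in\mathcal{Z}$, let $\varphi_\beta$ be the Lagrange polynomial of degree less than $\nu$ in each variable that equals $1$ at $\beta$ and $0$ on the rest of $\mathcal{Z}$. Each product $\varphi_\beta\varphi_{\beta'}$ has total degree at most $12(\nu-1)\le p-2$. Form the matrix over $\F_p$ with entries
\[
\mathbf{W}(\beta,\beta')=\sum_{x\in\F_p^6}\mathbf{y}(x)\varphi_\beta(x)\varphi_{\beta'}(x),\qquad\beta,\beta'\in\mathcal{Z}.
\]
Each erroneous coordinate contributes a matrix of rank at most one. Hence~\eqref{eq:lines} gives
\[
\mathbf{W}=\diag(\mathbf{u})+\mathbf{K},\qquad\operatorname{rank}\mathbf{K}\le e.
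\]

Start with $I=J=\varnothing$. As long as there are distinct $\beta,\beta'\notin I\cup J$ for which $\mathbf{W}[I\cup\{\beta\},J\cup\{\beta'\}]$ is nonsingular, add $\beta$ to $I$ and $\beta'$ to $J$. At the end, put $T=\mathcal{Z}\setminus(I\cup J)$ and form the Schur complement
\[
\mathbf{W}'=\mathbf{W}[T,T]-\mathbf{W}[T,J]\,\mathbf{W}[I,J]^{-1}\,\mathbf{W}[I,T].
\]
The sets $I,J,T$ are pairwise disjoint, so the three blocks in the product are also blocks of $\mathbf{K}$. Consequently $|I|\le e$, and
\[
\mathbf{W}'=\diag(\mathbf{u}|_T)+\mathbf{K}',\qquad\operatorname{rank}\mathbf{K}'\le e-|I|,
\]
where $\mathbf{K}'$ is the Schur complement of $\mathbf{K}[I,J]$ in $\mathbf{K}[I\cup T,J\cup T]$.

For distinct $\beta,\beta'\in T$, the entry $\mathbf{W}'(\beta,\beta')$ equals
\[
\pm\det\mathbf{W}[I\cup\{\beta\},J\cup\{\beta'\}]\,/\det\mathbf{W}[I,J],
\]
which is zero by the stopping rule. Thus $\mathbf{K}'$ is diagonal, and it has at most $e-|I|$ nonzero entries. Return the diagonal of $\mathbf{W}'$ on $T$ and zero on $I\cup J$. The number of wrong coordinates is at most $e-|I|+2|I|\le2e$.
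\end{IEEEproof}

To illustrate~\eqref{eq:lines} in a smaller space, consider $\F_5^2$. The coefficient $3$ at the origin is represented by two punctured lines, for example the coordinate axes. The constant $1$ sums to $8\equiv3$ on these eight points, and $x_1^2$ sums to $1+4+9+16\equiv0$. In each case the sum is three times the value at the origin.

The next lemma reduces the fraction of errors from a constant to $O(1/p)$, while increasing the weight of a vector by a factor of at most $p^2$. The underlying point-line graph is of the type introduced by Wenger~\cite{W91}.

\begin{lemma}\label{lem:reduce}
Let $\kappa=(p-1)/2$ and $B=\kappa p^5$. There is a linear map $\Phi:\F_p^B\to\F_p^{3p^6}$ with $\wt(\Phi\mathbf{h})\le p^2\wt(\mathbf{h})$ and the following property. For every $\mathbf{u}\in\F_p^B$, from any word within distance $p^6/32$ of $\Phi\mathbf{u}$, one can compute a vector within distance $16p^5$ of $\mathbf{u}$. Both computations take polynomial time.
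\end{lemma}
\begin{IEEEproof}
We use the Reed--Solomon code over $\F_p$ of length $p$ and dimension $\kappa$, which corrects $p/4$ errors. Consider the $p^5$ lines of $\F_p^5$ whose direction is $\mathbf{w}_t=(1,t,t^2,t^3,t^4)$ for some $t\in\F_p$.

Place $\kappa$ input symbols at each point of $\F_p^5$ and encode them into $p$ symbols indexed by $t$. Send symbol $t$ to the line through that point with direction $\mathbf{w}_t$. Each line receives $p$ symbols. Split them into three groups of size at most $\kappa$, and encode each group again. The resulting $3p\cdot p^5$ symbols form the output of $\Phi$. Each input symbol affects at most $p^2$ of them.

To decode, first decode the groups on every line, and then decode at every point. Call a line \emph{bad} if its $3p$ symbols contain more than $p/4$ errors. There are at most $p^5/8$ bad lines. Let $\chi_t(x)$ indicate that the line through $x$ with direction $\mathbf{w}_t$ is bad, and let $X=\sum_t\chi_t$. For a uniformly random point $x$ we have $\mathbb{E}X\le p/8$.

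The function $\chi_t$ is invariant under translation by $\mathbf{w}_t$. Its Fourier coefficient $\widehat{\chi}_t(\xi)$ therefore vanishes unless $\xi\cdot\mathbf{w}_t=0$. For $\xi\ne0$, this equation has at most four solutions $t$. By Parseval's identity and the Cauchy--Schwarz inequality,
\[
\operatorname{Var}X=\sum_{\xi\ne0}\Big|\sum_t\widehat{\chi}_t(\xi)\Big|^2
\le4\sum_t\sum_\xi|\widehat{\chi}_t(\xi)|^2=4\,\mathbb{E}X\le\frac p2 .
\]
By Chebyshev's inequality, $X>p/4$ holds for at most a fraction $32/p$ of the points. All other points are decoded correctly, so at most $32p^4\kappa\le16p^5$ symbols are wrong.
\end{IEEEproof}

Only $O(p^5)$ errors now remain. We can afford to correct them with check digits that cost $O(p)$ binary coordinates each.

\begin{theorem}[\textbf{Construction 1}]\label{thm:sparse}
There is an absolute constant $c>0$ such that the set of $p$-sparse vectors in $\F_p^{p^6}$ has an efficient $(O(p^6),cp^6)$-representation.
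\end{theorem}
\begin{IEEEproof}
A vector of length $p^6$ can be cut into three pieces of length at most $B=\kappa p^5$. By Remark~\ref{rem:closure}, it suffices to represent the $p$-sparse vectors $\mathbf{h}\in\F_p^B$. The word $\mathbf{b}(\mathbf{h})$ has two parts.

\textbf{Part 1.} Cut $\Phi\mathbf{h}$ into $O(1)$ pieces of length $\nu^6$, padding the last piece with zeros. Each piece is $p^3$-sparse. Write down the indicator vector of the set that Lemma~\ref{lem:lines} assigns to each piece. This uses $O(p^6)$ coordinates.

\textbf{Part 2.} Regard $\mathbf{h}$ as a message for a systematic Reed--Solomon code over $\F_{p^6}$ with $64p^5$ check symbols. Such a code exists because $B+64p^5\le p^6$. Expand each check symbol into six digits in $\F_p$. Every digit is an $\F_p$-linear function of $\mathbf{h}$. Let $\boldsymbol{\Gamma}$ be a binary matrix whose $p$ columns, indexed by $\F_p$, generate the code of dimension $p$ given by (F2). For each digit, write down a block equal to the column of $\boldsymbol{\Gamma}$ indexed by its value. This also uses $O(p^6)$ coordinates.

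Let $c=\min\{1/64,16c_1\}$. Suppose that $\mathbf{y}$ is within distance $cp^6$ of $\sum z_{\mathbf{h}}\mathbf{b}(\mathbf{h})$, and put $\mathbf{u}=\sum z_{\mathbf{h}}\mathbf{h}$.

Applying Lemma~\ref{lem:lines} to the pieces of Part 1 gives a word within distance $2cp^6\le p^6/32$ of $\Phi\mathbf{u}$. Lemma~\ref{lem:reduce} then gives $\mathbf{u}$ with at most $16p^5$ errors.

In Part 2, the error-free block for a given digit is $\boldsymbol{\Gamma}\mathbf{n}$. Here $\mathbf{n}(w)$ is the sum of the integers $z_{\mathbf{h}}$ over all $\mathbf{h}$ for which that digit equals $w$. If the block has at most $c_1p$ errors, then (F2) recovers $\mathbf{n}$ modulo $2$, and Lemma~\ref{lem:lift} recovers $\mathbf{n}$. By linearity, $\sum_w w\,\mathbf{n}(w)\in\F_p$ is the corresponding digit of $\mathbf{u}$. At most $16p^5$ blocks have more than $c_1p$ errors, so at most $16p^5$ check symbols are wrong.

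We now have the Reed--Solomon codeword of $\mathbf{u}$ with at most $32p^5$ errors. The code has distance $64p^5+1$, so decoding it gives $\mathbf{u}$.
\end{IEEEproof}

\subsection{Construction of representations of Vandermonde vectors}\label{sub:vand}

From now on, put
\[
Q=p^{16},\qquad D=\lfloor p/100\rfloor,\qquad d=D^6 .
\]
Thus $d=\Theta(p^6)$ and $d\le p^6$. Vandermonde vectors are dense, but the interpolation argument of~\cite{BGKM22} shows that they are images of sparse vectors under one fixed linear map.

\begin{theorem}[\textbf{Construction 2}]\label{thm:vand}
The set of vectors $(\lambda,\lambda v,\dots,\lambda v^{d-1})\in\F_Q^d$, with $\lambda,v\in\F_Q$, has an efficient $(O(p^6),cp^6)$-representation.
\end{theorem}
\begin{IEEEproof}
Write $\F_Q=\F_p(\zeta)$. By Lagrange interpolation, there are $\omega_t\in\F_Q$ such that $f(\zeta)=\sum_{t\in\F_p}\omega_tf(t)$ for every polynomial $f$ of degree less than $p$.

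Given $v$, choose $u_0,\dots,u_5\in\F_p[X]$ of degree at most $15$ with $u_i(\zeta)=v^{D^i}$. Write $0\le j<d$ as $j=\sum_{i=0}^5j_iD^i$, with $0\le j_i<D$. The polynomial $\prod_iu_i^{j_i}$ has degree at most $90(D-1)<p$, and its value at $\zeta$ is $v^j$. Hence
\[
\lambda v^j=\sum_{x\in\F_p^6}\mathbf{h}(x)\prod_{i=0}^5x_i^{j_i},
\qquad\text{where}\qquad
\mathbf{h}(x)=\sum_{t:\,(u_0(t),\dots,u_5(t))=x}\lambda\omega_t .
\]
The vector $\mathbf{h}\in\F_Q^{p^6}$ is $p$-sparse, and the linear map applied to it does not depend on $\lambda$ or $v$. In a basis of $\F_Q$ over $\F_p$, the vector $\mathbf{h}$ becomes sixteen $p$-sparse vectors in $\F_p^{p^6}$. The result follows from Theorem~\ref{thm:sparse} and Remark~\ref{rem:closure}.
\end{IEEEproof}

\subsection{Construction of codes correcting a constant fraction of errors}\label{sub:outer}

Each coin will be a place of a function field over $\F_Q$, and its column will consist of many blocks from Construction 2. We first recall the facts needed about a function field of genus $g$ with full constant field $\F_Q$; see~\cite{St09}.

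Fix a rational place $P_\infty$. Let $\LL(u)$ be the space of functions with a pole of order at most $u$ at $P_\infty$ and no other poles. For a place $R\ne P_\infty$, let $K_R$ be its residue field, and let $\Tr_R$ be the trace from $K_R$ to $\F_Q$.
\begin{itemize}
\item[(R1)] Let $\mathcal{T}$ be a set of places other than $P_\infty$. If $u\ge2g+\sum_{R\in\mathcal{T}}\deg R$, then evaluation maps $\LL(u)$ onto $\bigoplus_{R\in\mathcal{T}}K_R$.
\item[(R2)] For every $u\ge2g$, some function in $\LL(u)$ has pole order exactly $u$. A nonzero function in $\LL(u)$ has at most $u$ zeros.
\item[(R3)] There are at least $\big(Q^a-(2+7g)Q^{a/2}\big)/a$ places of degree $a$~\cite[Corollary 5.2.10]{St09}.
\end{itemize}
The following consequence of the Garcia--Stichtenoth construction is derived in the Appendix.

\begin{lemma}\label{lem:curve}
For every $N\ge1$, there is a function field with full constant field $\F_Q$, at least $N+1$ rational places, and genus $g\le2N/p^7$. Its rational places, its places of degree $a$, bases of $\LL(u)$ for $u\le U$, and the values of the basis functions at these places other than $P_\infty$ can be computed deterministically in time polynomial in $N$, $U$ and $Q^a$.
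\end{lemma}

\begin{theorem}[\textbf{Construction 3}]\label{thm:outer}
There is an absolute constant $\delta>0$ with the following property. For all $2\le k\le n$, one can construct in deterministic polynomial time a matrix $\mathbf{M}_0\in\{0,1\}^{m_0\times n}$, with $m_0=O(k\log n/\log k)$, such that every $k$-sparse $\mathbf{z}\in\Z^n$ can be recovered in polynomial time from any integer vector within distance $\delta m_0$ of $\mathbf{M}_0\mathbf{z}$.
\end{theorem}
\begin{IEEEproof}
We may assume that $k$ exceeds any given absolute constant. Indeed, one can first increase $k$ and $n$ to that constant and afterwards delete the surplus columns.

\textbf{Step 1: Parameters.} Choose a prime $p$ with $k^{1/13}/2<p\le k^{1/13}$. Then $k\le Q=k^{O(1)}$ and $d^2\le k/p$. Put
\[
a=2\lceil\log_Qn\rceil+4,\qquad N=\lceil100ka/d\rceil,\qquad\Delta=\lfloor N/10\rfloor,\qquad d'=\lfloor d/2\rfloor .
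\]
Note that $a=O(\log n/\log k)$ and $Q^a=n^{O(1)}$. Take the function field of Lemma~\ref{lem:curve}, with distinct rational places $P_\infty,P_1,\dots,P_N$.

We have $da\le N/(100p)$ and $dg\le2N/p$. We also have $2g\le ka$ and $d'\Delta\ge(d/3)(N/11)\ge3ka$. For large $p$, it follows that
\begin{equation}\label{eq:par}
d(a+2g)\le\Delta,\qquad d'\Delta\ge(k+1)a+2g .
\end{equation}
Since $a\ge6$ and $k\le Q$, we have $2(2+7g)\le11Qa\le Q^{a/2}$. By (R3), there are at least $Q^a/(2a)\ge Q^{a/2}\ge n$ places of degree $a$. Identify the coins with $n$ of these places.

\textbf{Step 2: The matrix.} By (R2), choose $\psi\in\LL(\Delta)$ with pole order exactly $\Delta$. For each coin $R$, use (R1) to choose
\[
v_R\in\LL(a+2g)\qquad\text{with}\qquad v_R(R)=\psi(R).
\]
By (R2), a function in $\LL(N-1)$ is determined by its values at $P_1,\dots,P_N$. Hence there are $\lambda_{R,i}\in\F_Q$ such that
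\begin{equation}\label{eq:quad}
\sum_{i=1}^N\lambda_{R,i}f(P_i)=\Tr_Rf(R)\qquad\text{for all }f\in\LL(N-1).
\end{equation}
The column of $R$ consists of $N$ blocks. Block $i$ is the binary word that Construction 2 assigns to the vector $\big(\lambda_{R,i}\,v_R(P_i)^j\big)_{0\le j<d}$. The number of rows is $m_0=N\cdot O(p^6)=O(ka)$, as required.

\textbf{Step 3: Decoding the blocks.} Suppose that there are at most $cp^6\Delta$ errors. This quantity is at least $\delta m_0$ for an absolute constant $\delta>0$. The set $\mathcal{E}$ of blocks with more than $cp^6$ errors has size at most $\Delta$. Decoding each block gives elements $\mu_{i,j}\in\F_Q$ such that
\begin{equation}\label{eq:mom}
\mu_{i,j}=\sum_Rz_R\,\lambda_{R,i}\,v_R(P_i)^j\qquad(i\notin\mathcal{E},\ 0\le j<d).
\end{equation}
Here $z_R$ is read modulo $p$. The decoder does not know $\mathcal{E}$.

For a polynomial $H=\sum_{j<d}h_jY^j$ with coefficients $h_j\in\LL(8\Delta)$, define
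\[
H(R)=\sum_jh_j(R)\psi(R)^j,\qquad S(H)=\sum_{i,j}h_j(P_i)\mu_{i,j}.
\]
By~\eqref{eq:par}, each $h_jv_R^j$ lies in $\LL(9\Delta)\subseteq\LL(N-1)$. Equations~\eqref{eq:quad} and~\eqref{eq:mom} therefore give
\begin{equation}\label{eq:syn}
S(H)=\sum_Rz_R\Tr_RH(R)
\end{equation}
whenever all coefficients of $H$ vanish at every $P_i$ with $i\in\mathcal{E}$.

\textbf{Step 4: Isolating a coin.} Let $\mathcal{P}$ be the $\F_Q$-space of polynomials in $Y$ of degree less than $d'$ with coefficients in $\LL(4\Delta)$. The value $S(FG)$ is defined for all $F,G\in\mathcal{P}$. We claim that, for every coin $R$ and every $\xi\in K_R$, there is an $F_{R,\xi}\in\mathcal{P}$ such that
\begin{equation}\label{eq:iso}
S(F_{R,\xi}\,G)=z_R\Tr_R\big(\xi\,G(R)\big)\quad\text{for all }G\in\mathcal{P},
\qquad F_{R,\xi}(R)=\xi .
\end{equation}

First observe that
\begin{equation}\label{eq:span}
\LL(d'\Delta)\subseteq\sum_{j<d'}\psi^j\LL(2\Delta).
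\end{equation}
This follows by induction on the pole order $u$, the case $u\le2\Delta$ being trivial. If $2\Delta<u\le d'\Delta$, write $u=j\Delta+u'$ with $\Delta<u'\le2\Delta$ and $j<d'$. By (R2), some element of $\psi^j\LL(2\Delta)$ has pole order exactly $u$. Subtracting a scalar multiple of it lowers the pole order.

The set $\{R\}\cup\supp\mathbf{z}$ has total degree at most $(k+1)a$. By (R1) and~\eqref{eq:par}, some function in $\LL(d'\Delta)$ equals $\xi$ at $R$ and vanishes at every other coin of $\supp\mathbf{z}$. By~\eqref{eq:span}, write this function as $\sum_{j<d'}f_j\psi^j$ with $f_j\in\LL(2\Delta)$.

Since $|\mathcal{E}|+a+2g\le2\Delta$, (R1) also gives $\theta\in\LL(2\Delta)$ with $\theta(R)=1$ and $\theta(P_i)=0$ for all $i\in\mathcal{E}$. Put $F_{R,\xi}=\sum_j\theta f_jY^j$. All coefficients of $F_{R,\xi}G$ vanish at the places $P_i$ with $i\in\mathcal{E}$, so~\eqref{eq:iso} follows from~\eqref{eq:syn}.

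\textbf{Step 5: Recovering the weights.} For each coin $R$, the decoder tries to solve the following linear system for $G\in\mathcal{P}$:
\begin{equation}\label{eq:sys}
S(FG)=\Tr_RF(R)\qquad\text{for all }F\in\mathcal{P}.
\end{equation}
It suffices to impose the equations on a basis of $\mathcal{P}$, and all their coefficients are known to the decoder.

If $z_R\not\equiv0\pmod p$, then~\eqref{eq:iso} shows that $G=F_{R,1/z_R}$ is a solution. Conversely, let $G$ be any solution. Substituting $F=F_{R,\xi}$ gives
\[
\Tr_R\big(\xi\,z_RG(R)\big)=\Tr_R\xi\qquad\text{for all }\xi\in K_R .
\]
The trace form is nondegenerate, so $z_RG(R)=1$. Thus~\eqref{eq:sys} is solvable exactly when $z_R\not\equiv0\pmod p$, and any solution then gives $z_R=G(R)^{-1}$ in $\F_p$.

This recovers $\mathbf{z}$ modulo $p$, and Lemma~\ref{lem:lift} recovers $\mathbf{z}$. All the spaces involved have dimension polynomial in $n$, so the construction and the decoder run in polynomial time.
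\end{IEEEproof}

\begin{remark}
If $k$ is large and $\log n\le\sqrt k$, then $N\le Q$ and the rational function field suffices. In that case $\LL(u)$ is the space of polynomials of degree at most $u$, the coins are irreducible polynomials of degree $a$, and $\psi=X^\Delta$. Curves of higher genus are needed only for larger $n$.
\end{remark}

\subsection{Construction of codes with optimal error tolerance}\label{sub:amp}

In the last stage, we group the rows of $\mathbf{M}_0$ along an expander and replace each group by all Boolean functions of its rows.

\begin{theorem}[\textbf{Construction 4}]\label{thm:amp}
Fix $0<\varepsilon<1/2$. From $\mathbf{M}_0$ one can construct in polynomial time a binary matrix $\mathbf{M}$ with $m=O_\varepsilon(m_0)$ rows and the following property. From $\mathbf{M}\mathbf{z}$ with $e$ wrong and $s$ missing answers, where $2e+s\le(1/2-\varepsilon)m$, one can compute in polynomial time an integer vector within distance $\delta m_0$ of $\mathbf{M}_0\mathbf{z}$.
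\end{theorem}
\begin{IEEEproof}
Pad $\mathbf{M}_0$ with zero rows so that its number of rows $m_1\le4m_0$ is a perfect square. Take the graph of (F3) on these rows, with $\eta=\varepsilon\sqrt\delta/4$, and let $\Sigma=\{0,1\}^L$.

For a vertex $j$ and a coin $R$, let $\sigma_j(R)\in\Sigma$ list the entries of column $R$ in the $L$ rows adjacent to $j$, with multiplicity. For every vertex $j$ and every subset $\mathcal{S}\subseteq\Sigma$, weigh the coins with $\sigma_j(R)\in\mathcal{S}$. This defines $\mathbf{M}$, with $m=2^{2^L}m_1$ rows in $m_1$ blocks.

Let $\mathbf{n}_j(\sigma)$ be the sum of $z_R$ over the coins with $\sigma_j(R)=\sigma$. The correct answers in block $j$ form the word $\mathbf{c}(\mathbf{n}_j)$, where
\[
\mathbf{c}(\mathbf{n})=\Big(\sum_{\sigma\in\mathcal{S}}\mathbf{n}(\sigma)\Big)_{\mathcal{S}\subseteq\Sigma}.
\]
The vector $\mathbf{n}_j$ determines the coordinates of $\mathbf{M}_0\mathbf{z}$ at all neighbors of $j$: the value at the $l$th neighbor is $\sum_\sigma\sigma_l\,\mathbf{n}_j(\sigma)$.

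\textbf{Step 1: Decoding a block.} For $\mathbf{n}\in\Z^\Sigma$, let $\rho_j(\mathbf{n})$ be the fraction of positions in block $j$ at which the answer is present and differs from $\mathbf{c}(\mathbf{n})$, plus half the fraction of missing answers.

Suppose that $\mathbf{n}(\sigma)\ne\mathbf{n}'(\sigma)$. Then $\mathbf{c}(\mathbf{n})$ and $\mathbf{c}(\mathbf{n}')$ differ in at least one position of each pair $\{\mathcal{S},\mathcal{S}\cup\{\sigma\}\}$ with $\sigma\notin\mathcal{S}$. Hence
\begin{equation}\label{eq:half}
\rho_j(\mathbf{n})+\rho_j(\mathbf{n}')\ge1/2\qquad(\mathbf{n}\ne\mathbf{n}').
\end{equation}
In particular, at most one vector $\mathbf{n}$ has $\rho_j(\mathbf{n})<1/4$.

If such a vector exists, the answers agree with $\mathbf{c}(\mathbf{n})$ in more than half the positions. For each $\sigma$, they then agree in both positions of some pair, so $\mathbf{n}(\sigma)$ is the difference of two received answers. The vector can therefore be found by testing $O_\varepsilon(1)$ candidates.

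\textbf{Step 2: Voting.} If block $j$ has a vector $\mathbf{n}$ with $\rho_j(\mathbf{n})<1/4$, it sends to each neighbor the value predicted by $\mathbf{n}$, with weight $1/4-\rho_j(\mathbf{n})$. Otherwise it sends nothing. Each vertex adopts a value of largest total weight, or zero if it receives no vote.

Put $\rho_j^*=\rho_j(\mathbf{n}_j)$. Count the weight of a vote as positive if its value is correct and as negative otherwise. Along each of its edges, block $j$ contributes at least $1/4-\rho_j^*$, as the following three cases show.
\begin{itemize}
\item If it finds $\mathbf{n}_j$, its contribution is exactly $1/4-\rho_j^*$.
\item If it finds another vector, the weight of its vote is at most $\rho_j^*-1/4$ by~\eqref{eq:half}.
\item If it finds no vector, it contributes $0$, and $\rho_j^*\ge1/4$.
\end{itemize}
Thus vertex $i$ adopts the correct value whenever $(\mathbf{A}\boldsymbol{\rho}^*)(i)<1/4$.

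The entries of $\boldsymbol{\rho}^*$ lie in $[0,1]$, and their mean is $(e+s/2)/m\le1/4-\varepsilon/2$. By (F3), the vector $\mathbf{A}\boldsymbol{\rho}^*$ has the same mean and variance at most $\eta^2$. By Chebyshev's inequality, the number of vertices with a wrong value is at most $4\eta^2m_1/\varepsilon^2=\delta m_1/4\le\delta m_0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
The bound on $m$ and property 1 follow from Theorems~\ref{thm:outer} and~\ref{thm:amp}.

Suppose that property 2 fails. Then there is a nonzero $2k$-sparse real vector whose image under $\mathbf{M}$ vanishes outside a set $\mathcal{E}$ of at most $(1/2-\varepsilon)m$ rows. This is a homogeneous linear system with integer coefficients, so it also has a nonzero $2k$-sparse integer solution. Write that solution as the difference of two $k$-sparse integer vectors. If the answers in $\mathcal{E}$ are missing, these two vectors give the same received word, contradicting property 1.
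\end{IEEEproof}

\subsection{Comparison of different constructions}

Table~\ref{tab:cmp} places the result among the schemes discussed in the Introduction. In the language of the adder channel, Theorem~\ref{thm:main} gives explicit signature codes for $k$ active users with rate $(\log n)/m=\Omega_\tau((\log k)/k)$ and error tolerance $\tau$, for every $\tau<1/4$. The BCH construction has rate $\Theta(1/k)$.

\begin{table}[t]\centering
\caption{Weighing schemes with worst-case guarantees}\label{tab:cmp}
\renewcommand{\arraystretch}{1.3}
{\footnotesize
\begin{tabular}{|l|c|c|c|c|}\hline
\textbf{Scheme} & \textbf{Weighings} & \textbf{Wrong answers} & \textbf{Non-adaptive} & \textbf{Polynomial time}\\\hline\hline
Random matrices~\cite{BM11} & $O(k\log n/\log k)$ & None & Yes & Not known\\\hline
BCH with a binary code & $O(k\log n)$ & Constant fraction & Yes & Yes\\\hline
Bshouty--Mazzawi~\cite{BM11n} & $O(k\log n/\log k)$ & $k^c$, $c<1$ & No & Yes\\\hline
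Bshouty~\cite{B12}, any $k$ & $O(n/\log\log n)$ & Constant fraction & Yes & Yes\\\hline
Theorem~\ref{thm:main} & $O_\tau(k\log n/\log k)$ & Any fraction $\tau<1/4$ & Yes & Yes\\\hline
\end{tabular}}
\end{table}

\section{Limits on Length and Error Tolerance}\label{sec:limits}

The following bounds are known; see~\cite{GK00,BM11,B12}. We include the short arguments to show in what sense Theorem~\ref{thm:main} is optimal.

\begin{prop}
Let $\mathbf{M}\in\{0,1\}^{m\times n}$ and $2\le k\le n$.
\begin{enumerate}
\item If $\mathbf{M}$ distinguishes all $k$-sparse binary vectors, then $m\ge k\log(n/k)/\log(k+1)$.
\item If $\mathbf{M}$ distinguishes all $k$-sparse integer vectors, then $m=\Omega(k\log n/\log k)$.
\item If $\mathbf{M}$ identifies a single counterfeit coin after any $e$ wrong and $s$ missing answers, then $2e+s<mn/(2(n-1))$.
\end{enumerate}
\end{prop}
\begin{IEEEproof}
For binary vectors of weight $k$, each answer lies in $\{0,\dots,k\}$. Hence $(k+1)^m\ge\binom nk\ge(n/k)^k$, which proves the first claim.

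Under the second hypothesis, any $k$ columns are linearly independent, so $m\ge k$ as well. The second claim follows from the identity $k\log n/\log k=k+k\log(n/k)/\log k$.

Finally, each row separates at most $n^2/4$ of the $\binom n2$ pairs of columns. Some two columns therefore differ in at most $mn/(2(n-1))$ rows. If this distance is at most $2e+s$, the adversary can make the two corresponding received words equal.
\end{IEEEproof}

For integer weights, the length in Theorem~\ref{thm:main} is thus optimal up to a constant factor for all $k$ and $n$. For identical counterfeit coins, it is optimal up to a constant factor whenever $k\le n^{1-\gamma}$ for a fixed $\gamma>0$. In both cases, the constant $1/2$ in the condition on $2e+s$ cannot be increased.

\section{Conclusions}\label{sec:end}

We constructed non-adaptive weighing schemes that use $O(k\log n/\log k)$ weighings, correct any fixed fraction of wrong answers below $1/4$, and can be built and decoded in deterministic polynomial time. The construction rests on robust binary representations of sparse vectors, which let each answer be used modulo a prime of size $k^{\Theta(1)}$ without losing the ability to correct errors.

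Three limitations remain. The implied constants are very large, and we have not tried to reduce them. For identical counterfeit coins and $k=n^{1-o(1)}$, the counting bound is smaller than the length we attain. For real weights we prove that the answers determine the vector, but our decoder applies only to integer weights.

\appendix[Proof of Lemma~\ref{lem:curve}]

Let $\ell=p^8$, so that $Q=\ell^2$. Consider the tower $T_1=\F_Q(x_1)$, $T_{t+1}=T_t(x_{t+1})$, defined by
\[
x_{t+1}^\ell+x_{t+1}=\frac{x_t^\ell}{x_t^{\ell-1}+1}.
\]
Garcia and Stichtenoth~\cite{GS96} proved the following facts.
\begin{itemize}
\item Each $T_{t+1}/T_t$ is a Galois extension of degree $\ell$. Its group consists of the translations of $x_{t+1}$ by the roots of $X^\ell+X$.
\item The genus of $T_t$ is at most $\ell^t$.
\item The $\ell^2-\ell$ places $x_1=\alpha$, with $\alpha\in\F_Q$ and $\alpha^\ell+\alpha\ne0$, split completely in every $T_t$.
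\end{itemize}

As in Ballet~\cite{Ba03}, we also use the intermediate fields. The Galois groups above are elementary abelian $p$-groups. Hence, for every power $r$ of $p$, there is a field $T_1\subseteq E_r\subseteq T_t$, for some $t$, with $[E_r:T_1]=r$. It is obtained from a level of the tower by adjoining an additive polynomial in the next variable. The field $E_r$ has at least $(\ell^2-\ell)r$ rational places, and so its full constant field is $\F_Q$. The Hurwitz formula gives
\[
g(E_r)-1\le\frac{g(T_t)-1}{[T_t:E_r]}<\frac{\ell^t}{\ell^{t-1}/r}=\ell r,
\]
and therefore $g(E_r)\le\ell r$.

Choose the smallest $r$ with $(\ell^2-\ell)r\ge N+1$. If $r=1$, the genus is zero. Otherwise $(\ell^2-\ell)r/p\le N$, and
\[
g(E_r)\le\frac{pN}{\ell-1}\le\frac{2N}{p^7}.
\]

For the computational statement we use the standard algorithms for function fields. Given a defining polynomial of a separable extension of $\F_Q(x_1)$, these algorithms decompose places, compute residue maps, and find bases of Riemann--Roch spaces. They do so in time polynomial in the size of the polynomial and the degrees of the places and divisors involved, apart from factoring univariate polynomials over finite fields; see Hess~\cite{H02} and the complexity analysis of Diem~\cite{D08}. Berlekamp's algorithm~\cite{Be70} performs these factorizations deterministically, in time polynomial in $p$ and the input size.

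Here $r\le N$, and a defining polynomial of $E_r$ of polynomial size is obtained from the tower equations by linear algebra over $\F_Q(x_1)$. Every place of degree $a$ lies above a place of $T_1$ whose degree divides $a$. There are at most $Q^a+1$ such places of $T_1$, and decomposing them lists all places of degree $a$ and all rational places. \hfill$\square$

\end{document}
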